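# Convergence and near-optimality of AAA rational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakatsukasa and Trefethen have asked for theorems showing that the AAA algorithm converges and finds near-best rational approximations. We prove that on the unit disc, with the least-squares integral evaluated exactly, AAA has no poles in the closed disc and converges geometrically in $H^2$ for every function analytic there. We then prove near-optimality in four settings. Two are on the disc and keep the usual singular-vector weights. The other two cover resolving sample sets on any continuum, and uniform approximation on intervals and polygonal curves; they add one safeguard to the choice of weights. For analytic functions, tolerance $\varepsilon$ is reached with at most $1+\eta$ times the optimal degree for tolerance $\varepsilon/\operatorname{polylog}(1/\varepsilon)$. The starting point is that the AAA denominator is the denominator of a minimal rational interpolant in the sense of Pradovera.

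## 1. The problem and previous work

Write $g[x,y]=(g(x)-g(y))/(x-y)$, with $g[x,x]=g'(x)$. Given an analytic function $f$, distinct *support points* $z_0,\dots,z_k$ and *weights* $v\in\mathbb C^{k+1}$, put

$$
d_v(z)=\sum_{j=0}^k\frac{v_j}{z-z_j},\qquad
L_v(z)=\sum_{j=0}^k v_j f[z,z_j],\qquad
r_v(z)=\frac1{d_v(z)}\sum_{j=0}^k\frac{v_jf(z_j)}{z-z_j}.
$$

For $v\ne0$, the rational function $r_v$ has degree at most $k$, and $f-r_v=L_v/d_v$. Common factors are always cancelled. We write $|v|$ and $|v|_1$ for the Euclidean and $\ell^1$ norms, $\|g\|_Z$ for the supremum norm on a set $Z$, and $\|g\|_\nu$ for the norm of $L^2(\nu)$.

The **AAA algorithm** [1] with measure $\nu$ and test set $Z$ starts from a point $z_0\in Z$. For $k=0,1,\dots$ it does the following.

1. Choose $w$ minimizing $\|L_w\|_\nu$ subject to $|w|=1$, and put $r_k=r_w$.
2. Put $\varepsilon_k=\|f-r_k\|_Z$. Stop if $\varepsilon_k$ is at most the tolerance. Otherwise let $z_{k+1}\in Z$ maximize $|f-r_k|$.

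In the *standard discrete algorithm*, $Z$ has $N$ points and $\nu$ gives mass $1/N$ to each point that is not currently a support point.

Nakatsukasa and Trefethen [2, §2] raise two problems. The first is to guarantee convergence of "AAA (or some modification of AAA)" throughout a continuum. The second they call "the true theoretical challenge": to prove "that, under appropriate assumptions, AAA finds not just accurate but near-best approximations." See also [3, §5].

The best previous results known to me are these.

- The discrete algorithm terminates, because it eventually interpolates all the data. This is Hochman's observation [2, §2], and it says nothing about near-optimality.
- Denisov and Yattselev [4] treat real intervals by total positivity. They prove geometric convergence for Nevanlinna–Pick functions, and convergence for certain Pólya frequency series with finitely many zeros and poles.
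- Related linearized least-squares methods are known to preserve stability, that is, to keep poles out of a disc or half-plane. This goes back to Mullis and Roberts [6] and Regalia [7]. Jonas and Bamieh [8] prove stability and monotonicity of a weighted error for an AAA-like scheme. In [9], stability is imposed by semidefinite programming.

I know of no earlier convergence theorem for AAA that covers all functions analytic on a given continuum. Nor do I know of a general comparison between the errors of AAA, or a variant, and the best errors. This paper proves both.

## 2. Results

Let $\mathbb D$ be the open unit disc and $\mathbb T$ its boundary.

**Theorem 1 (convergence).** *Let $f$ be analytic near $\overline{\mathbb D}$ and let $\nu$ be normalized arclength on $\mathbb T$. Let $r_k$ be given by step 1 for arbitrary distinct support points in $\overline{\mathbb D}$.*

*(a) The function $r_k$ has no poles in $\overline{\mathbb D}$, interpolates $f$ at every support point, and does not depend on the choice of minimizer. Moreover,*

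$$
\|(f-r_k)\,d_v\|_\nu\le2\|L_v\|_\nu\qquad\text{for every }v\in\mathbb C^{k+1}.\tag{1}
$$

*(b) If $f$ is analytic near $|z|\le R$, where $R>1$, then*

$$
\|f-r_k\|_\nu\le\frac{4R}{(R-1)^2}\max_{|z|=R}|f|\;\Big(\frac{2R}{1+R^2}\Big)^k.\tag{2}
$$

*The same rate holds, with another constant, if $f$ has finitely many poles in $1<|z|<R$. Thus convergence is faster than geometric if $f$ is meromorphic in $\mathbb C$.*

*(c) Fix $k$ and $\delta>0$. For all sufficiently large $N$, the degree-$k$ approximant of the standard discrete algorithm on the $N$th roots of unity is within $\delta$ of a rational function $\tilde r$, throughout $\overline{\mathbb D}$ minus at most $k$ discs of radius $\delta$. Here $\tilde r$ has no poles in $\overline{\mathbb D}$ and satisfies the bounds in (b).*

Since $|g(z)|\le(1-|z|^2)^{-1/2}\|g\|_\nu$ for $g\in H^2$, convergence in (b) is also uniform on compact subsets of $\mathbb D$.

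### Near-optimality

Let $\varepsilon_k^*$ be the infimum of $\|f-r\|_Z$ over rational functions of degree at most $k$. Let $n^*(\tau)=\min\{k:\varepsilon_k^*\le\tau\}$. Fix an integer $M\ge1$ and a number $t>0$. They will describe a polynomial degree that resolves $f$ and the accuracy of that resolution.

Call a run **$K$-near-best** if

$$
\Bigg(\prod_{k=0}^{n-1}\frac{\varepsilon_k}{\max(\varepsilon_k^*,t)}\Bigg)^{1/n}\le K\tag{3}
$$

for every $n\le3M$ such that steps $0,\dots,n-1$ are performed. Each ratio is at least $1$ while $\varepsilon_k\ge t$. In that range, (3) implies that at least half of the ratios are at most $K^2$.

Let $E\subset\mathbb C$ be compact and connected, scaled to have diameter $2$, and let $f$ be analytic near $E$. We use two conditions.

- $f$ is **$(M,t)$-resolved on $E$** if some polynomial $\Pi$ of degree at most $M$ satisfies $|(f-\Pi)(x)|\le t$ and $|(f-\Pi)[x,y]|\le t$ for all $x,y\in E$.
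- $Z\subset E$ is **$M$-dense** if every point of $E$ is within $1/(100M^2)$ of a point of $Z$.

**The safeguard.** At step $k$, define a positive definite matrix $G$ and a function $\lambda_k$ by

$$
v^*Gv=\|L_v\|_\nu^2+t^2|v|^2,\qquad
\lambda_k(x)=\min\{(v^*Gv)^{1/2}:d_v(x)=1\}.
$$

Explicitly, $\lambda_k(x)=1/|c(x)G^{-1/2}|$, where $c(x)$ is the row vector with entries $1/(x-z_j)$. This is available from the singular value decomposition that AAA already computes.

Fix a threshold $\Gamma$ and put $\omega(z)=\prod_{j=0}^k(z-z_j)$. *Accept* a weight vector $w$ if the polynomial $\omega d_w$ has no zero on $Z$, and either $\varepsilon_k=0$ or

$$
\varepsilon_k\le\Gamma\lambda_k(z_{k+1}).\tag{4}
$$

Here $\varepsilon_k$ and the maximizer $z_{k+1}$ are those of $r_w$. Safeguarded AAA uses the ordinary weights whenever they are accepted. Otherwise it draws $w=G^{-1/2}\xi$, with $\xi$ uniform on the complex unit sphere, until a draw is accepted.

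Below, $C$ denotes absolute constants and $C_E$ constants depending only on $E$.

**Theorem 2 (near-optimality).**

**(A) The whole disc.** *Let $\varrho=1+1/M$, let $f=\sum a_jz^j$ be analytic near $|z|\le\varrho$, and let $t\ge\sum_{j>M}|a_j|\varrho^j$. Take $Z=\overline{\mathbb D}$, and let $\nu$ be normalized arclength on $|z|=\varrho$. Then every run of AAA is $256M^2$-near-best, and no $r_k$ has a pole in $|z|\le\varrho$.*

**(B) Random test points on the circle.** *Let $f$ be analytic near $\overline{\mathbb D}$ and $(M,t)$-resolved on $\mathbb T$. Let $\nu$ be normalized arclength on $\mathbb T$, and let $Z$ consist of $N$ independent uniform points of $\mathbb T$. With probability at least $1-1/N$, the following holds: if $Z$ is $M$-dense, every run of AAA is $CN^{3/2}M^{10}$-near-best.*

**(C) Sample sets on any continuum.** *Let $f$ be $(M,t)$-resolved on $E$, let $Z$ be an $M$-dense set of $N$ points, and let $\Gamma\ge3N\sqrt M$. Then every run of the standard discrete algorithm with the safeguard is $C\Gamma M^9$-near-best.*

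**(D) Intervals and curves.** *Suppose that $E$ is a finite union of segments and circular arcs, and that $f$ is $(M,t)$-resolved on $E$. Take $Z=E$, let $\nu$ be normalized arclength, and let $\Gamma\ge C_EM^5$. Then every run of safeguarded AAA is $C\Gamma M^9$-near-best, and no $r_k$ has a pole on $E$.*

*In (C) and (D), each draw at a step $k<3M$ is accepted with probability at least $1/2$.*

In (B), $Z$ is $M$-dense with probability tending to $1$ if, for example, $N=M^3\to\infty$.

**Corollary 3 (degree at termination).** *In any of these settings, consider a $K$-near-best run with $K>1$. Let $0<\eta\le1$ and suppose that $\tau:=\varepsilon K^{-1-1/\eta}\ge t$. Then the run reaches tolerance $\varepsilon$ at degree at most $(1+\eta)\,n^*(\tau)$.*

*Proof.* Put $m=n^*(\tau)$. Since $\varepsilon_M^*\le t$, we have $m\le M$, so $n:=\lfloor(1+\eta)m\rfloor+1\le3M$. Suppose that $\varepsilon_k>\varepsilon$ for all $k<n$. Every ratio in (3) is then at least $1$, and those with $k\ge m$ exceed $K^{1+1/\eta}$. Hence $(1+1/\eta)(n-m)<n$. This says $n<(1+\eta)m$, a contradiction. ∎

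Suppose that $f$ is analytic near $E$ and on the bounded components of its complement; in (A), take $E=\overline{\mathbb D}$. By the Bernstein–Walsh theorem, polynomials converge geometrically to $f$ on a neighbourhood of $E$. Cauchy's estimate then allows $t=\varepsilon^2$ with $M=O(\log(1/\varepsilon))$. If $N$ and $\Gamma$ are polynomial in $M$, Corollary 3 gives, for each fixed $\eta$ and all small $\varepsilon$,

$$
\text{degree at termination}\ \le\ (1+\eta)\,n^*\!\Big(\frac{\varepsilon}{\operatorname{polylog}(1/\varepsilon)}\Big).
$$

In particular, if the best errors on $E$ are at most $q^{k+o(k)}$ with $0<q<1$, the degree is at most $(1+o(1))\log\varepsilon/\log q$. The optimal geometric rate is therefore attained, including the "factor of 2" discussed in [3].

## 3. Proof of Theorem 1

### AAA as minimal rational interpolation

Let $\mathcal P_k$ denote the polynomials of degree at most $k$. The map $v\mapsto q=\omega d_v$ is a bijection onto $\mathcal P_k$, with $v_j=q(z_j)/\omega'(z_j)$. For the Hilbert-space-valued function $u(\zeta)=f[\,\cdot\,,\zeta]\in L^2(\nu)$, we have

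$$
L_v=\sum_{j=0}^k\frac{q(z_j)u(z_j)}{\omega'(z_j)}.
$$

This is the leading coefficient of the polynomial interpolant of $qu$. Pradovera's minimal rational interpolation [5] chooses a normalized denominator $q$ by minimizing exactly the norm of this coefficient. So the AAA denominator is his denominator for $u$.

We follow his strategy of comparing the minimizer with test denominators. His results for growing degree require orthogonal residues, which $u$ does not have. They also divide by the denominator, and so give convergence only in capacity. The next proposition avoids both difficulties by using the isometry of multiplication by $z$ on $H^2$, as in the stability arguments of [6, 7].

In this section $\|\cdot\|$ is the $H^2$ norm. Let $\omega$ be any monic polynomial of degree $k+1$ with zeros in $\overline{\mathbb D}$, now possibly repeated. For $q\in\mathcal P_k$, let $p_q\in\mathcal P_k$ be the Hermite interpolant of $fq$ at these zeros, and put

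$$
Lq=(fq-p_q)/\omega.
$$

For distinct zeros and $q=\omega d_v$, we have $Lq=L_v$ and $p_q/q=r_v$.

**Proposition 4.** *Let $B$ be a nonnegative Hermitian quadratic form on $\mathcal P_k$ such that*

$$
B(q)\le\|Lq\|^2\quad(q\in\mathcal P_k),\qquad B(zq)\le B(q)\quad(q\in\mathcal P_{k-1}).
$$

*Suppose that $B(Q)=\|LQ\|^2$ for some $Q\ne0$, and put $r=p_Q/Q$. Then $r$ has no poles in $\overline{\mathbb D}$, interpolates $f$ at the zeros of $\omega$, and is independent of the choice of $Q$. Moreover,*

$$
\|(f-r)\,q/\omega\|\le2\|Lq\|\qquad(q\in\mathcal P_k).\tag{5}
$$

*Proof.* The form $T(q)=\|Lq\|^2-B(q)$ is nonnegative, and $T(Q)=0$. By Cauchy–Schwarz, adding a multiple of $Q$ to $q$ does not change $T(q)$.

For $q\in\mathcal P_{k-1}$, let $\ell(q)$ be the coefficient of $z^k$ in $p_q$. Then $p_{zq}=zp_q-\ell(q)\omega$, so

$$
L(zq)=\ell(q)+zLq.\tag{6}
$$

The two terms on the right are orthogonal in $H^2$. Therefore

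$$
T(zq)\ge T(q)+|\ell(q)|^2.\tag{7}
$$

If $Q=zQ_1$, then (7) gives $T(Q_1)=0$ and $\ell(Q_1)=0$, so $r=p_{Q_1}/Q_1$. Repeating this reduction, we may assume that $Q(0)\ne0$.

Given $q_0=q\in\mathcal P_k$, define $\beta_m\in\mathbb C$ and $q_{m+1}\in\mathcal P_{k-1}$ recursively by

$$
q_m=\beta_mQ+zq_{m+1},
$$

and put $\ell_m=\ell(q_{m+1})$. By (7),

$$
T(q_m)=T(zq_{m+1})\ge T(q_{m+1})+|\ell_m|^2.
$$

Summing gives $\sum_m|\ell_m|^2\le T(q)$.

By (6), $Lq_m=\beta_mLQ+\ell_m+zLq_{m+1}$. Iterating the two recursions yields

$$
q=Q\sum_{m<n}\beta_mz^m+z^nq_n,\qquad
Lq=(LQ)\sum_{m<n}\beta_mz^m+\sum_{m<n}\ell_mz^m+z^nLq_n.
$$

Since $Q(0)\neq0$, the function

$$
g_q:=Lq-\frac qQ\,LQ=\frac{rq-p_q}{\omega}
$$

has Taylor series $\sum_m\ell_mz^m$ at $0$. It is rational with square-summable coefficients. Hence it has no poles in $\overline{\mathbb D}$, and

$$
\|g_q\|^2\le T(q)\le\|Lq\|^2.
$$

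Taking $q=1$ gives $r=p_1+\omega g_1$. This proves the absence of poles and the interpolation property. If $T(\tilde Q)=0$ and $\tilde Q\ne0$, then $g_{\tilde Q}=0$, so $r=p_{\tilde Q}/\tilde Q$. Finally, $(f-r)q/\omega=Lq-g_q$, which gives (5). ∎

**Proof of (a).** Let $s=\min_{|v|=1}\|L_v\|$ and put $B(q)=s^2|v|^2$ for $q=\omega d_v$. Replacing $q$ by $zq$ multiplies $v_j$ by $z_j$, so $B(zq)\le B(q)$. Apply Proposition 4 with $Q=\omega d_w$. ∎

**Proof of (b).** Let $S$ be the monic polynomial whose zeros are the poles of $f$ in $|z|<R$, with multiplicity, and let $m=\deg S$. For $k\ge m$, use the test denominator

$$
q(z)=S(z)\prod_{j=m+1}^k\frac{R^2-\bar z_jz}{R}.
$$

Since $p_q/\omega$ is analytic outside $\overline{\mathbb D}$ and vanishes at infinity, Cauchy's formula gives

$$
Lq(z)=\frac1{2\pi i}\oint_{|y|=R}\frac{f(y)q(y)}{\omega(y)(y-z)}\,dy.\tag{8}
$$

Each factor $R(z-z_j)/(R^2-\bar z_jz)$ has modulus $1$ on $|z|=R$. On $\mathbb T$ it has modulus at most $\theta=2R/(1+R^2)$. Consequently

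$$
\|Lq\|\le\frac{R\max_{|y|=R}|fS|}{(R-1)^{m+2}},\qquad
\min_{\mathbb T}\Big|\frac q\omega\Big|\ge\frac{\min_{\mathbb T}|S|}{2^{m+1}\theta^{k-m}}.
$$

Now (5) gives $\|f-r_k\|=O(\theta^k)$, uniformly in the support points. For $S=1$ it gives (2). For the finitely many $k<m$, take $q=1$ and use (8) on a slightly larger circle than $\mathbb T$. The argument uses only (5), so it applies to every $r$ in Proposition 4. ∎

**Proof of (c).** Suppose that the claim fails along a sequence $N\to\infty$. Denote the discrete objects by $\omega_N$, $L_N$ and $Q_N$, with $\|Q_N\|=1$. Define $B_N$ as in (a), using the discrete minimum, and let $A_N(q)$ be the squared discrete norm of $L_Nq$. Then

$$
0\le B_N\le A_N,\qquad B_N(zq)=B_N(q),\qquad B_N(Q_N)=A_N(Q_N).
$$

Pass to a subsequence with $\omega_N\to\omega$ and $Q_N\to Q\ne0$. Formula (8), on a circle slightly larger than $\mathbb T$, shows that $L_Nq\to Lq$ uniformly on $\overline{\mathbb D}$ for each $q$. Only $k+1$ points are omitted from the Riemann sum, so $A_N(q)\to\|Lq\|^2$.

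The forms $B_N$ are therefore bounded, and a further subsequence converges to a form $B$. The pair $B,Q$ satisfies the hypotheses of Proposition 4. The discrete approximants $f-\omega_N(L_NQ_N)/Q_N$ converge to $\tilde r=p_Q/Q$, uniformly on $\overline{\mathbb D}$ outside the $\delta$-discs about the zeros of $Q$. This is a contradiction. ∎

## 4. Volumes, and the proof of Theorem 2(A)

In all four settings $r_k$ interpolates $f$ at its support points, by Theorem 1 or by the acceptance test. To prove (3) we may assume that $\varepsilon_0,\dots,\varepsilon_{n-1}>0$. Then $z_0,\dots,z_n$ are distinct, where $z_n$ denotes the maximizer of the last error even if the run stops there.

We bound the product of the errors by a volume, as in the analysis of greedy reduced bases [10]. Index singular values as $\sigma_0\ge\sigma_1\ge\cdots$. Let $H$ be a compact operator, let $\alpha_j=Hb_j$, and let $\Delta_k$ be the distance from $\alpha_{k+1}$ to the span of $\alpha_1,\dots,\alpha_k$. Then

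$$
\prod_{k<n}\Delta_k=|\alpha_1\wedge\dots\wedge\alpha_n|
\le\prod_{k<n}\sigma_k(H)\prod_{j=1}^n|b_j|.\tag{9}
$$

The following identity converts these distances into test weights.

**Lemma 5.** *Let $\zeta$ not be a support point and let $c\in\mathbb C^k$. Put*

$$
v_0=(\zeta-z_0)\Big(1-\sum_{j=1}^kc_j\Big),\qquad v_j=(\zeta-z_j)c_j\quad(1\le j\le k).
$$

*For analytic $g$, put $\psi_y=(y-z_0)\,g[\,\cdot\,,y]$ and $\varphi=\psi_\zeta-\sum_{j=1}^kc_j\psi_{z_j}$. Then $d_v(\zeta)=1$ and*

$$
\sum_{j=0}^kv_j\,g[\,\cdot\,,z_j]=\varphi+(z_0-\zeta)\,\varphi[\,\cdot\,,z_0].
$$

*Proof.* The first claim is immediate. The recursion for divided differences gives $\psi_y[\,\cdot\,,z_0]=g[\,\cdot\,,y]-g[\,\cdot\,,z_0]$. Hence

$$
\psi_y+(z_0-\zeta)\psi_y[\,\cdot\,,z_0]=(y-\zeta)\,g[\,\cdot\,,y]+(\zeta-z_0)\,g[\,\cdot\,,z_0].
$$

Take the linear combination that defines $\varphi$. ∎

**Proof of Theorem 2(A).** After scaling, Theorem 1(a) applies on $|z|\le\varrho$. For $g$ analytic on that disc and $|\zeta|\le1$,

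$$
|g(\zeta)|\le\kappa\|g\|_\nu,\qquad\kappa^2=(1-\varrho^{-2})^{-1}\le\tfrac43M.
$$

The operator $Wg=g[\,\cdot\,,0]$ has norm $1/\varrho$, and $g[\,\cdot\,,z_0]=\sum_{m\ge0}z_0^mW^{m+1}g$. Thus $\|g[\,\cdot\,,z_0]\|_\nu\le M\|g\|_\nu$.

Take $\alpha_j=(z_j-z_0)f[\,\cdot\,,z_j]\in L^2(\nu)$. Apply Lemma 5 with $g=f$, $\zeta=z_{k+1}$, and $c$ chosen so that $\|\varphi\|_\nu=\Delta_k$. By (1),

$$
\varepsilon_k=|(f-r_k)(\zeta)\,d_v(\zeta)|
\le2\kappa\|L_v\|_\nu\le2\kappa(1+2M)\Delta_k\le6\kappa M\Delta_k.
$$

For $g=\sum g_jz^j$, let $H(g)=(g_{i+j+1})_{i,j\ge0}$ be its Hankel matrix, and write $g_\varrho(z)=g(\varrho z)$. In the orthonormal basis $(z/\varrho)^i$, the coefficient vector of $f[\,\cdot\,,y]$ is

$$
\varrho^{-1}H(f_\varrho)\big((y/\varrho)^j\big)_{j\ge0}.
$$

So (9) applies with $|b_j|\le2\kappa$, and it gives

$$
\prod_{k<n}\varepsilon_k\le(16M^2)^n\prod_{k<n}\sigma_k\big(H(f_\varrho)\big).\tag{10}
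$$

We use two classical facts. First, $\|H(g)\|\le\|g\|_{\overline{\mathbb D}}$. Second, $H(r)$ has rank at most $k$ if $r$ has degree at most $k$ and no poles in $\overline{\mathbb D}$ (Kronecker).

Let $\Pi$ be the Taylor polynomial of $f$ of degree $M$. These facts give $\sigma_k(H(\Pi))\le\varepsilon_k^*+t$ and $\|H(f_\varrho)-H(\Pi_\varrho)\|\le t$. The matrix $H(\Pi)$ vanishes outside its leading $M\times M$ block. On that block, $H(\Pi_\varrho)=\varrho DH(\Pi)D$ with $D=\operatorname{diag}(\varrho^i)_{i<M}$. Since $\varrho^{2M}\le e^2$,

$$
\sigma_k(H(f_\varrho))\le e^2(\varepsilon_k^*+t)+t\le16\max(\varepsilon_k^*,t).
$$

Inserting this in (10) proves (A). ∎

## 5. A volume bound on any continuum

For $x\in E$ not among $z_0,\dots,z_k$, define

$$
\Lambda_k(x)=\min\{\|L_v\|_E+t|v|_1:\ v\in\mathbb C^{k+1},\ d_v(x)=1\}.
$$

**Proposition 6.** *Let $f$ be $(M,t)$-resolved on $E$ and let $Z$ be $M$-dense. For any distinct $z_0,\dots,z_n\in E$ with $n\le3M$,*

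$$
\prod_{k<n}\Lambda_k(z_{k+1})\le(CM^9)^n\prod_{k<n}\max(\varepsilon_k^*,t).
$$

*Proof.* **Step 1: polynomial estimates.** Pommerenke's theorem [11] states that a polynomial $P$ of degree at most $M$ satisfies

$$
\|P'\|_E\le\frac{eM^2}{2\operatorname{cap}E}\|P\|_E
$$

on a compact connected set $E$ of positive logarithmic capacity. Here $\operatorname{cap}E\ge\frac14\operatorname{diam}E=\frac12$. Applying the theorem to each derivative and summing the Taylor series gives

$$
|P(y)-P(x)|\le\big(\exp(eM^2|x-y|)-1\big)\|P\|_E\qquad(x\in E).
$$

Therefore, for $x,y\in E$,

$$
|P(y)-P(x)|\le\tfrac12\|P\|_E\quad\text{if }|x-y|\le\frac1{8M^2}.\tag{11}
$$

Treating the cases $|x-y|\le M^{-2}$ and $|x-y|>M^{-2}$ separately also gives

$$
|P[x,y]|\le15M^2\|P\|_E.\tag{12}
$$

**Step 2: two separated subsets of $Z$.** Put $h=1/(100M^2)$. Let $X$ be a maximal subset of $Z$ with mutual distances at least $6h$. It has at most $CM^4$ points.

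Since $E$ is connected, for each $x\in X$ there is a point of $E$ at distance exactly $3h$ from $x$. Choose $y(x)\in Z$ within $h$ of that point, and put $Y=\{y(x):x\in X\}$. Then $2h\le|y(x)-x|\le4h$, so $\operatorname{dist}(X,Y)\ge2h$. Every point of $E$ is within $7h$ of $X$ and within $11h$ of $Y$. By (11),

$$
\|P\|_E\le2\|P\|_X\quad\text{and}\quad\|P\|_E\le2\|P\|_Y\qquad(P\in\mathcal P_M).\tag{13}
$$

**Step 3: singular values.** Let $A=(\Pi[x,y])_{x\in X,\,y\in Y}$. Suppose that $r=p/q$, in lowest terms, has degree at most $k$ and no pole on $Z$. Then $q(x)q(y)\,r[x,y]$ is a polynomial of degree less than $k$ in $x$. Hence the matrix $(r[x,y])$ has rank at most $k$. Its entries differ from those of $A$ by at most $\|\Pi-r\|_Z/h$. It follows that

$$
\sigma_k(A)\le CM^6(\varepsilon_k^*+t).
$$

By (13) and the Hahn–Banach theorem, evaluation of $P\in\mathcal P_M$ at a point of $E$ is a linear combination of its values on $Y$, with coefficients of $\ell^1$ norm at most $2$. Apply this in the second variable of $\Pi[x,y]$. The restriction of $(z_j-z_0)\Pi[\,\cdot\,,z_j]$ to $X$ then equals $Ab_j$ for some $b_j$ with $|b_j|\le4$.

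Let $U$ have the columns $\alpha_j=(Ab_j,\,t\mathbf e_j)\in\mathbb C^X\oplus\mathbb C^n$, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. Then

$$
\sigma_k(U)\le4\sqrt n\,\sigma_k(A)+t\le CM^7\max(\varepsilon_k^*,t).\tag{14}
$$

**Step 4: test weights.** Choose $c$ so that $|\alpha_{k+1}-\sum_{j\le k}c_j\alpha_j|=\Delta_k$. Apply Lemma 5 with $g=\Pi$ and $\zeta=z_{k+1}$. Then

$$
\Delta_k^2=\sum_{x\in X}|\varphi(x)|^2+t^2(1+|c|^2).
$$

Thus $\|\varphi\|_E\le2\Delta_k$ by (13), and $t|v|_1\le4t(1+|c|_1)\le4\sqrt n\,\Delta_k$. By Lemma 5 and (12),

$$
\Big\|\sum_jv_j\Pi[\,\cdot\,,z_j]\Big\|_E\le2(1+30M^2)\Delta_k.
$$

Replacing $\Pi$ by $f$ changes this sum by at most $t|v|_1$. Hence $\Lambda_k(z_{k+1})\le CM^2\Delta_k$. Finally, (9) gives $\prod_{k<n}\Delta_k\le\prod_{k<n}\sigma_k(U)$, and (14) completes the proof. ∎

## 6. Proof of Theorem 2(B), (C) and (D)

### Random test points

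By Theorem 1, a tuple $\mathbf z=(z_0,\dots,z_k)$ of distinct points of $\mathbb T$ determines an approximant $r$ that does not depend on the rest of $Z$. If $v\mapsto L_v$ is not injective, then $r=f$, and we put $\gamma(\mathbf z;x)=0$. Otherwise put

$$
\gamma(\mathbf z;x)=\frac{|f(x)-r(x)|}{\min\{\|L_v\|_\nu:d_v(x)=1\}}.
$$

Choose $v^0,\dots,v^k$ so that the functions $L_{v^i}$ are orthonormal. The denominator above equals $(\sum_i|d_{v^i}(x)|^2)^{-1/2}$. So (1) gives

$$
\int\gamma(\mathbf z;x)^2\,d\nu(x)=\sum_{i=0}^k\|(f-r)d_{v^i}\|_\nu^2\le4(k+1).\tag{15}
$$

To handle the adaptive choice of points, we sum over all possible choices, as in sample-compression arguments. Write $Z=\{x_1,\dots,x_N\}$ and define

$$
S_n=\sum_{i_0,\dots,i_n\text{ distinct}}\ \prod_{k<n}\gamma(x_{i_0},\dots,x_{i_k};x_{i_{k+1}})^2.
$$

Integrate each term, starting with its last variable. By (15), $\mathbb E S_n\le N^{n+1}4^nn!$. Apply Markov's inequality with failure probability $2^{-n}/N$ for each $n$. With probability at least $1-1/N$, we obtain

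$$
S_n\le N^{n+2}8^nn!\le(24N^3M)^n\qquad\text{for all }1\le n\le3M.
$$

Every run corresponds to one term of $S_n$. Along that run,

$$
\varepsilon_k\le\gamma(z_0,\dots,z_k;z_{k+1})\,\Lambda_k(z_{k+1}).
$$

Multiplying these inequalities and using Proposition 6 proves (B). ∎

### The safeguard

In (C) and (D), the measure $\nu$ is supported on $E$ and has mass at most $1$. Hence $\lambda_k\le\Lambda_k$, and (3) follows from (4) and Proposition 6. Accepted approximants have no poles on $Z$ by definition. It remains to bound the acceptance probability.

The row vector $a(x)=\omega(x)c(x)G^{-1/2}$ is a polynomial in $x$ of degree at most $k$. It never vanishes, even at the support points. Put $\hat a=a/|a|$. For $w=G^{-1/2}\xi$ we have

$$
w^*Gw=1,\qquad(\omega d_w)(x)=a(x)\xi,\qquad\lambda_k(x)|d_w(x)|=|\hat a(x)\xi|.
$$

Since $f-r_w=L_w/d_w$, the draw is accepted whenever there are numbers $\delta,A_0>0$ with $\Gamma\ge A_0/\delta$ and

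$$
|\hat a\,\xi|\ge\delta\ \text{ on }Z,\qquad|L_w|\le A_0\ \text{ on }Z\setminus\{z_0,\dots,z_k\}.\tag{16}
$$

For a fixed unit row vector $b$ and $0<\delta<1$,

$$
\mathbb P(|b\xi|<\delta)=1-(1-\delta^2)^k\le k\delta^2.\tag{17}
$$

**Case (C).** Since $\|L_w\|_\nu\le1$, we may take $A_0=\sqrt N$. Put $\delta=(6NM)^{-1/2}$. By (17) and a union bound, (16) fails with probability at most $Nk\delta^2\le1/2$. Also $A_0/\delta\le3N\sqrt M$, as required.

**Case (D).** By (11), a polynomial $P\in\mathcal P_M$ has modulus at least $\frac12\|P\|_E$ on a part of $E$ of length at least $1/(8M^2)$. Thus $\|P\|_E\le C_EM\|P\|_\nu$. Apply this to $\sum_jw_j\Pi[\,\cdot\,,z_j]$, which differs from $L_w$ by at most $t|w|_1\le\sqrt{k+1}$. We may therefore take $A_0=C_EM\sqrt{k+1}$.

For the lower bound in (16) we estimate the length of the curve $\hat a$, in the manner of Spijker's lemma. Divide $E$ into $J$ pieces, each the image of $[0,1]$ under a Möbius map. On one piece, substitute this map into $a$ and clear the common denominator. This changes $\hat a$ only by a scalar of modulus $1$, so it does not affect $|\hat a\,\xi|$.

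Each of the $2k+2$ real coordinates of the resulting curve has the form $P(s)/\sqrt{Q(s)}$, where $P,Q$ are real polynomials with $\deg P\le k$, $\deg Q\le2k$ and $Q>0$ on $[0,1]$. Such a coordinate lies in $[-1,1]$ and takes all but finitely many values at most $2k$ times. Its total variation is therefore at most $4k$. Hence each of the $J$ curves has length at most $8(k+1)^2$.

These curves have a $\delta$-net with at most $9J(k+1)^2/\delta$ points. If $|b\xi|\ge2\delta$ at every net point $b$, then $|\hat a\,\xi|\ge\delta$ on $E$. By (17), this fails with probability at most $36J(k+1)^3\delta$. Choose $\delta=1/(72J(k+1)^3)$. The failure probability is then at most $1/2$, and $A_0/\delta\le C_EM^5$ for $k<3M$. ∎

## 7. What is not proved

Theorem 1 leaves the AAA rules unchanged and, apart from part (c), evaluates the least-squares integral exactly. Each part of Theorem 2 needs one further ingredient: a slightly larger circle in (A), random test points in (B), or the safeguard in (C) and (D).

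Part (C) applies to any run of the standard discrete algorithm that passes the computable acceptance test at every step. I have not proved that every standard run is near-best. Poles inside the approximation interval are observed in practice [2, §2], and a single such pole would violate (3) in setting (D) without the safeguard.

Part (C) controls the error only on the sample set. The safeguard may produce complex approximants to real functions. All results assume exact arithmetic. Finally, the polynomial factors $K$ have not been optimized, and they are far larger than the factor of about $10$ reported in practice [3, §5].
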